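\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\K}{K\"ahler}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ddb}{i\,\partial\bar\partial}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frk}{{\mathfrak k}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\s}{{\bf s}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{Extremal metrics on blow ups via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Arezzo, Pacard and Singer \cite{aps} on the existence of extremal \K\ metrics on the blow up of an extremal manifold at finitely many points.

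A \K\ metric is \emph{extremal}, in the sense of Calabi \cite{ca}, when the gradient of its scalar curvature is real-holomorphic. Arezzo and Pacard \cite{ap}, \cite{ap2} built constant scalar curvature metrics on blow ups by inserting small copies of the Burns--Simanca metric. In \cite{aps} this was extended to extremal metrics, by solving boundary value problems on the two sides of a sphere and matching Cauchy data. Sz\'ekelyhidi \cite{sz} reorganized the construction as one perturbation followed by a finite dimensional problem, and removed two of its three hypotheses. The most economical versions of his argument known to us are in \cite[Chapter 8]{szb} and in the work of Seyyedali and Sz\'ekelyhidi \cite{ss}. Dervan and Sektnan \cite{ds} went on to characterize existence by relative K-stability. Boucksom, Jonsson and Trusiani \cite{bjt} found a variational proof, which rests on the estimates of Chen and Cheng and requires the points to be fixed by a maximal torus of automorphisms.

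The main step of the gluing proofs is to invert the Lichnerowicz operator, with bounds, as the exceptional divisors shrink. This is done by analysis in weighted spaces on noncompact models. One either glues inverses supplied by Fredholm theory on the models, or runs a rescaling argument with a Liouville theorem for each of three possible limits. In complex dimension $m$ the natural weights form the interval $(4-2m,0)$, so surfaces need a separate treatment.

Our aim is to replace this step by an integration by parts. Let $V$ be a vector field of type $(1,0)$ on the blow up, and let $z^k$ be a holomorphic coordinate on the \emph{original} manifold. Then $v=V(z^k)$ is a function on the blow up, and $|\bar\del v|\leq C|\bar\del V|$ uniformly as the divisors shrink. For compactly supported functions $\|\del v\|_{L^2}=\|\bar\del v\|_{L^2}$, with no curvature term, so Hardy's inequality controls $V$ by $\bar\del V$. This gives a uniform spectral gap in every dimension $m\geq2$, and interior Schauder estimates do the rest. No operator is inverted on a noncompact space and no Liouville theorem is needed.

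The surrounding scheme is borrowed. The correction by a Green function comes from \cite{ap2}, \cite{aps}. Solving modulo the obstruction, enlarging the group by a maximal torus, and moving the points along a complex orbit to apply a degree argument come from \cite{sz}. The form of the glued metric, the gluing radius and the use of plain pull backs as obstruction functions come from \cite{ss}. Fine \cite{fi} bounded the Lichnerowicz operator on fibrations by chaining estimates for $d$ on functions and $\bar\del$ on vector fields, and Donaldson \cite{do} gave an elementary $L^2$ treatment of a different gluing problem. What we believe to be new is Lemma~\ref{hardy}(b) and its use here.

\section{Statement of the result}

Let $(M,J,\omega)$ be a compact connected \K\ manifold of complex dimension $m\geq2$, whose metric $g$ is extremal with scalar curvature $\s$. Let $K$ be a compact group of holomorphic isometries, with identity component $K_0$ and Lie algebra $\frk$. Let $\frh$ be the Lie algebra of $K$-invariant hamiltonian real-holomorphic vector fields. For $X\in\frh$, we write $\ip{\xi_\omega,X}$ for its \emph{potential}, the function $f$ of mean zero with $X=J\nabla f$. Put $\frh'=\frh\cap\frk$, and let $\frh''$ be its orthogonal complement in $\frh$ for the $L^2$ product of potentials. We identify $\frh'^{\,*}$ with the annihilator of $\frh''$.

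\begin{teor}\label{main}
Assume that $J\nabla\s\in\frk$. Let $p_1,\dots,p_n$ be distinct points fixed by $K_0$ and permuted by $K$, and let $a_1,\dots,a_n>0$ be weights, constant along $K$-orbits, such that
\begin{equation}\label{bal}
\sum_j a_j\,\xi_\omega(p_j)\in\frh'^{\,*}.
\end{equation}
Let $\pi\colon\tilde M\to M$ be the blow up at these points, with exceptional divisors $E_j$. Then, for all sufficiently small $\e>0$, the class
\[
\pi^*[\omega]-\e^2\sum_j a_j^{\frac1{m-1}}\,PD[E_j]
\]
contains a $K$-invariant extremal metric. As $\e\to0$, these metrics converge smoothly to $g$ on compact sets disjoint from the $E_j$.
\end{teor}

This contains both main theorems of \cite{aps} (Theorems 2.1 and 2.2 of the arXiv version). Condition \eqref{bal} is their condition (i), and is empty when $\frh\subset\frk$. As in \cite{sz}, their conditions (ii) and (iii) are not needed. The proof also recovers their criterion for the scalar curvature to be nonconstant.

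\begin{prop}\label{noncst}
If $\sum_ja_j\,\xi_\omega(p_j)\neq0$, the metrics constructed below have nonconstant scalar curvature for small $\e$.
\end{prop}

Apart from standard analysis and the classical facts recalled in \S\ref{notation} and \S\ref{setup}, the only result we quote is the existence of the Burns--Simanca metric.

\section{Notation and conventions}\label{notation}

Functions are real valued unless stated otherwise. For a \K\ form $\omega=i\,g_{k\bar l}\,dz^k\wedge d\bar z^l$ we use $\Delta=g^{k\bar l}\del_k\del_{\bar l}$ and $\s(\omega)=-\Delta\log\det(g_{k\bar l})$. We set
\[
\nabla^{1,0}f=\tfrac12(\nabla f-iJ\nabla f),\qquad P_\omega f=\bar\del\,\nabla^{1,0}f,\qquad L_\omega=\mathrm{Re}\,P_\omega^*P_\omega .
\]
The operator $L_\omega$ is elliptic and self-adjoint, with leading term $\Delta^2$. On a compact manifold $\int\phi\,L_\omega\phi=\|P_\omega\phi\|^2_{L^2}$, so its kernel consists of the functions $f$ for which $J\nabla f$ is real-holomorphic. One has (see \cite[\S4.1]{szb})
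\begin{equation}\label{lin}
\s(\omega+\ddb\phi)=\s(\omega)-L_\omega\phi+\tfrac12\ip{\nabla\s(\omega),\nabla\phi}+Q_\omega(\phi),
\end{equation}
where $Q_\omega$ vanishes to second order at $\phi=0$.

If $Z=\nabla^{1,0}_\omega f$ is holomorphic, then $\iota_Z(\ddb u)=i\,\bar\del(Zu)$, and therefore
\begin{equation}\label{pot}
Z=\nabla^{1,0}_{\omega+\ddb u}\,(f+Zu).
\end{equation}
When $u$ is invariant under $J\nabla f$, the function $Zu=\frac12\ip{\nabla f,\nabla u}$ is real.

Constants $C$ are independent of $\e$. We fix $\alpha\in(0,1)$ and a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\section{Equivariant set-up}\label{setup}

Among the elements of $\frh$ vanishing at all the $p_j$, choose a maximal abelian subalgebra $\frt$. Let $G$ be the closure of the group generated by $K$ and $\exp\frt$. It is a compact group of holomorphic isometries, which permutes the $p_j$ and preserves their weights. Define
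\[
\cH=(\ker L_\omega)^G,\qquad \cH'=\{f\in\cH\ :\ df(p_j)=0\text{ for all }j\}.
\]
Give $\cH$ the $L^2$ norm, written $|f|$, and let $\cH''$ be the orthogonal complement of $\cH'$. For $f\in\cH$, we write $f'$ for its component in $\cH'$, and $Z_f=\nabla^{1,0}_\omega f$.

\begin{lemma}\label{equiv}
{\rm(a)} We have $\s\in\cH'$. For $f\in\cH'$, the field $J\nabla f$ lies in the Lie algebra of $G$ and vanishes at the $p_j$.

{\rm(b)} For $h\in\cH''$, we have $\sum_ja_j\,h(p_j)=0$.
\end{lemma}

\begin{proof}
The function $\s$ is $G$-invariant and $J\nabla\s\in\frk$ vanishes at the $p_j$, so $\s\in\cH'$. If $f\in\cH'$, then $J\nabla f$ belongs to $\frh$, vanishes at the $p_j$ and commutes with $\frt$. By maximality it lies in $\frt$.

Elements of $\frh'$ lie in $\frk$, so they vanish at the $p_j$ and commute with $\frh$. They are thus $G$-invariant, and their potentials lie in $\cH'$, as do the constants. Hence any $h\in\cH''$ is the potential of an element of $\frh''$, and (b) follows from \eqref{bal}.
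\end{proof}

Until \S\ref{end}, the only property of $\cH'$ we use is (a).

A compact group of biholomorphisms is linearizable near a fixed point \cite{bm}. We apply this to the stabilizer of one point in each orbit, and transport the result by $G$. This gives holomorphic coordinates $z$ centred at each $p_j$, in which $G$ acts by unitary maps and
\[
\omega=\omega_0+O(|z|),\qquad\omega_0=\ddb|z|^2 .
\]
Multiplying $\omega$ by a constant only reparametrizes $\e$, so we may assume that the charts contain disjoint balls $\{|z|<3\}$. We write $M^*=M\setminus\{p_1,\dots,p_n\}$, and $M_\tau$ for the complement of the balls $\{|z|<\tau\}$. Functions on $M$ are identified with their pull backs to $\tilde M$.

\section{The Burns--Simanca metric and the Green function}\label{models}

In this section, a bound $O(|z|^b)$ includes the bounds $O(|z|^{b-k})$ on derivatives of every order $k$. On $\C^m\setminus\{0\}$ let
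\[
\Gamma_0(z)=\log|z|^2\quad\text{if }m=2,\qquad \Gamma_0(z)=-\tfrac1{m-2}\,|z|^{4-2m}\quad\text{if }m\geq3 .
\]
In both cases $\Delta_0\Gamma_0=|z|^{2-2m}$ for the flat Laplacian $\Delta_0$. Hence $\Delta_0^2\,\Gamma_0=-c_m\delta_0$ with $c_m>0$.

\subsection{The Burns--Simanca metric}
The blow up $\tilde\C^m$ of $\C^m$ at the origin carries a $U(m)$-invariant scalar flat \K\ form $\ddb(|w|^2+\psi)$, such that $\psi-\log|w|^2$ is smooth across the exceptional divisor and $d\psi=d\Gamma_0+O(|w|^{1-2m})$ at infinity (\cite{leb}, \cite{sim}; see \cite[\S8.1.2]{szb}). In this normalization, with $x=|w|^2$, the function $y=x+x\,d\psi/dx$ solves
\[
x\,\frac{dy}{dx}=y-(m-1)\,y^{2-m}+(m-2)\,y^{1-m},
\]
with $y(0)=1$ and $y=x+x^{2-m}+O(x^{1-m})$ at infinity.

Put $\psi_j(w)=\lambda_j^2\,\psi(w/\lambda_j)$, where $\lambda_j^{2m-2}=a_j$. Then $\eta_j=\ddb(|w|^2+\psi_j)$ is scalar flat, $\psi_j-a_j^{1/(m-1)}\log|w|^2$ is smooth on $\tilde\C^m$, and at infinity
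\begin{equation}\label{bs}
d\psi_j=a_j\,d\Gamma_0+O(|w|^{1-2m}).
\end{equation}
We write $N_R=\{|w|\leq R\}\subset\tilde\C^m$.

\subsection{The Green function}
Define $F\in\cH$ by
\begin{equation}\label{F}
\int_MFf=c_m\sum_ja_j\,f(p_j)\qquad\text{for all }f\in\cH .
\end{equation}
The distribution $F-c_m\sum a_j\delta_{p_j}$ is $G$-invariant and annihilates $\cH$, so it annihilates $\ker L_\omega$. Hence there is a unique distribution $\Gamma$ orthogonal to $\ker L_\omega$ with
\[
L_\omega\Gamma=F-c_m\sum_ja_j\,\delta_{p_j}.
\]
It is $G$-invariant and smooth on $M^*$. A crude expansion will be enough.

\begin{lemma}\label{green}
Near $p_j$ we have $d\Gamma=a_j\,d\Gamma_0+O(|z|^{7/2-2m})$.
\end{lemma}

\begin{proof}
The operator $L_\omega-\Delta_0^2$ has no term of order zero, and its coefficients of order four vanish at $z=0$. Derivatives of $\Gamma_0$ of order at most three are locally integrable, and those of order three belong to $W^{1,1}_{loc}$ after multiplication by such a coefficient. So the distribution $(L_\omega-\Delta_0^2)\Gamma_0$ is a function, and it is $O(|z|^{1-2m})$.

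Consequently $v=\Gamma-\sum_ja_j\,\chi(|z|)\,\Gamma_0$ satisfies $L_\omega v=O(|z|^{1-2m})$, which is in $L^q$ for $2m/q=2m-\frac12$. Thus $v\in W^{4,q}$, and by Sobolev's embedding $dv\in L^{q'}$ with $2m/q'=2m-\frac72$. On the annulus $\{\tau/2\leq|z|\leq2\tau\}$, the mean of $|dv|$ is then at most $C\tau^{7/2-2m}$. If $\bar v$ is the mean of $v$ there, Poincar\'e's inequality bounds the mean of $|v-\bar v|$ by $C\tau^{9/2-2m}$. Now apply interior estimates to $v-\bar v$ on the annulus rescaled to unit size, where the right hand side is $O(\tau^{5-2m})$.
\end{proof}

\section{Gluing the pieces}\label{glue}

Let $\rho=\max(\e,|z|)$ where $|z|\leq1$, and $\rho=1$ on $M_1$. We cover $\tilde M$ by \emph{cells} of three kinds:
\begin{itemize}
\item the set $M_1$, of scale $1$;
\item the annuli $\{\tau\leq|z|\leq2\tau\}$ with $\e\leq\tau\leq1$, of scale $\tau$;
\item the cores $\{|z|\leq2\e\}$, of scale $\e$, identified with $N_2$ by $w=z/\e$.
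\end{itemize}
After rescaling, each cell is one of three fixed compact manifolds with boundary. We measure tensors on it with a fixed metric on that manifold, multiplied by the square of the scale. From now on $T=O(\mu)$ means $|\nabla^kT|\leq C_k\,\mu\,\rho^{-k}$ for all $k$.

Call a \K\ form \emph{controlled} if it is $O(1)$ and uniformly positive in this sense. Adding a small term $\ddb\phi=O(\mu)$ to a controlled form changes the scalar curvature by $O(\rho^{-2}\mu)$, and $Q(\phi)=O(\rho^{-2}\mu^2)$. This is Taylor's formula on the rescaled cell.

Set
\[
\kappa=\tfrac1{2m+1},\qquad r=\e^{1-\kappa},\qquad\text{so that}\qquad \e/r=\e^\kappa,\quad (\e/r)^{2m}=r .
\]
Near $p_j$ let $b_j=\e^2\psi_j(z/\e)-\e^{2m-2}\,\Gamma+\text{const}$, the constant being chosen so that $b_j$ has mean zero on $\{|z|=r\}$. On $M^*$ define
\[
u_\e=\e^{2m-2}\,\Gamma+\sum_j\chi(|z|/r)\,b_j,\qquad\omega_\e=\omega+\ddb u_\e .
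\]

\begin{lemma}\label{approx}
For small $\e$, the form $\omega_\e$ extends to a controlled $G$-invariant \K\ form on $\tilde M$, in the class $\pi^*[\omega]-2\pi\e^2\sum a_j^{1/(m-1)}PD[E_j]$. Moreover:
\begin{itemize}
\item[(a)] On $M_\e$ we have $\omega_\e-\omega=O((\e/\rho)^{2m-2})$.
\item[(b)] For $f\in\cH'$, the field $Z_f$ and the function $Z_fu_\e$ extend smoothly to $\tilde M$, with $Z_f=O(\rho|f|)$ and $Z_fu_\e=O(\e^2|f|)$.
\item[(c)] The error $e_\e=\s(\omega_\e)-(\s+Z_\s u_\e)+\e^{2m-2}F$ is $O(\e^{2\kappa}\,\e^{2m-2}\rho^{-2m})$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\{r\leq|z|\leq2r\}$, Lemma~\ref{green} and \eqref{bs} give
\[
db_j=O\big((\e/r)^{2m}\,r+(\e/r)^{2m-2}\,r^{3/2}\big)=O(r^2),
\]
because $2m-2\geq m$. So $b_j=O(r^3)$ there. Since $u_\e=\e^2\psi_j(z/\e)+\text{const}$ for $|z|\leq r$, we obtain
\begin{align}
\omega_\e&=\e^2\eta_j+O(\rho)&&\text{on }\{|z|\leq2r\},\label{inner}\\
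du_\e&=O(\e^{2m-2}\rho^{3-2m})&&\text{on }M_\e .\label{outer}
\end{align}
In the core, the remainder in \eqref{inner} is the pull back of $\omega-\omega_0$, which is smooth across $E_j$. Now \eqref{outer} gives (a). The form $\omega_\e$ is controlled, by \eqref{inner} for $|z|\leq2r$ and by (a) elsewhere. Its class is given by the Poincar\'e--Lelong formula.

By Lemma~\ref{equiv}(a), $Z_f$ is linear in $z$ near $p_j$. It therefore lifts to a holomorphic field tangent to $E_j$, whose expression in $w$ does not involve $\e$. Such a field maps $\log|w|^2$ to a smooth function on $\tilde\C^m$. This proves (b) in the cores, and \eqref{outer} proves it elsewhere.

For $|z|\leq2r$, \eqref{inner} gives $\s(\omega_\e)=O(\rho^{-1})$, as $\eta_j$ is scalar flat. The other terms of $e_\e$ are $O(1)$. Here $\rho^{-1}\leq Cr^{2m-1}\rho^{-2m}$, and $r^{2m-1}=\e^{2\kappa}\e^{2m-2}$. On $M_{2r}$ we have $u_\e=\e^{2m-2}\Gamma$, so \eqref{lin} gives $e_\e=Q_\omega(u_\e)=O(\rho^{-2}(\e/\rho)^{4m-4})$. Here $(\e/\rho)^{2m-2}\leq\e^{2\kappa}$. This proves (c).
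\end{proof}

The factor $2\pi$ in the class is absorbed by a final rescaling of $\e$.

\section{Mapping properties}\label{mapping}

We write $P_\e$, $L_\e$, $Q_\e$ for the operators of $\omega_\e$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of $\omega_\e$ on $\tilde M$, and $\|\cdot\|_U$ the same norm on a subset $U$.

\subsection{Two inequalities of Hardy type}

\begin{lemma}\label{hardy}
Fix $b<m$. For complex functions $v$ and $(1,0)$-vector fields $V$ of class $C^2$ on $\tilde M$,
\begin{itemize}
\item[(a)] $\|\rho^{-b}v\|\leq C\big(\|\rho^{1-b}dv\|+\|v\|_{M_1}\big)$,
\item[(b)] $\|\rho^{-1}V\|\leq C\big(\|\bar\del V\|+\|V\|_{M_1}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to estimate the left hand sides on $M_\e$. Indeed, sections $S$ of a fixed hermitian holomorphic bundle over $N_2$ satisfy
\[
\|S\|_{L^2(N_2)}\leq C\big(\|\bar\del S\|_{L^2(N_2)}+\|S\|_{L^2(N_2\setminus N_1)}\big).
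\]
If not, there are sections of norm $1$ for which the right hand side tends to $0$. By the interior estimate for $\bar\del$ and Rellich's theorem, a subsequence converges in $L^2(N_2)$ to a holomorphic section of norm $1$ vanishing outside $N_1$, which is impossible. Rescaled to a core, the inequality reads
\[
\|S\|_{\{|z|\leq2\e\}}\leq C\big(\e\,\|\bar\del S\|_{\{|z|\leq2\e\}}+\|S\|_{\{\e\leq|z|\leq2\e\}}\big).
\]
We use it for $S=v$ and for $S=V$.

(a) If $y(\tau)$ vanishes at $\tau=2$, then
\[
(2m-2b)\int_\e^2|y|^2\,\tau^{2m-2b-1}d\tau=-\e^{2m-2b}|y(\e)|^2-2\,\mathrm{Re}\int_\e^2\bar y\,y'\,\tau^{2m-2b}d\tau .
\]
Dropping the boundary term and using the Cauchy--Schwarz inequality, we get
\[
(m-b)^2\int_\e^2|\tau^{-b}y|^2\,\tau^{2m-1}d\tau\leq\int_\e^2|\tau^{1-b}y'|^2\,\tau^{2m-1}d\tau .
\]
Apply this to $\chi(|z|)\,v$ along each ray and integrate over the directions. Since $\omega_\e$ is uniformly equivalent to $\omega_0$ for $\e\leq|z|\leq2$, this gives (a).

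(b) For each point $p_j$ and each coordinate $z^k$, consider the function $v=\chi(|z|)\,V(z^k)$ on $\tilde M$. The form $dz^k$ is holomorphic across $E_j$. It is also uniformly bounded for $\omega_\e$, since in the core it equals $\e\,dw^k$. Hence
\[
\|\bar\del v\|\leq C\big(\|\bar\del V\|+\|V\|_{M_1}\big).
\]
By Stokes' theorem $\int dv\wedge d\bar v\wedge\omega_\e^{m-1}=0$, that is, $\|\del v\|=\|\bar\del v\|$. So (a), with $b=1$, bounds $\|\rho^{-1}v\|$ by the right hand side of (b). For $\e\leq|z|\leq1$ the functions $v$ are the components of $V$, and (b) follows.
\end{proof}

\subsection{The spectral gap}
We fix $\gamma=\kappa/4$.

\begin{prop}\label{gap}
For small $\e$, every $G$-invariant $\phi\in C^{4,\alpha}(\tilde M)$ which is orthogonal to $\cH$ in $L^2(\omega_\e)$ satisfies
\[
\|\rho^{\gamma-2}\phi\|\leq C\,\|P_\e\phi\| .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{hardy}(b) to $V=\nabla^{1,0}\phi$, whose length is a constant multiple of $|d\phi|$ because $\phi$ is real. Then apply Lemma~\ref{hardy}(a) with $b=2-\gamma$. This gives
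\begin{equation}\label{apriori}
\|\rho^{\gamma-2}\phi\|+\|\rho^{-1}d\phi\|\leq C\big(\|P_\e\phi\|+\|\phi\|_{W^{1,2}(M_1)}\big).
\end{equation}
It remains to bound the last term by $C\|P_\e\phi\|$. If this fails, there are $\e_k\to0$ and functions $\phi_k$ as in the statement with $\|\phi_k\|_{W^{1,2}(M_1)}=1$ and $\|P_{\e_k}\phi_k\|\to0$. The forms $\omega_{\e_k}$ converge smoothly to $\omega$ on compact subsets of $M^*$. By \eqref{apriori} and the interior estimate for $\bar\del$, the $\phi_k$ are bounded in $W^{2,2}_{loc}(M^*)$. So a subsequence converges in $W^{1,2}_{loc}(M^*)$ to a $G$-invariant function $\phi\neq0$ with $P_\omega\phi=0$.

By Hartogs' theorem the holomorphic field $\nabla^{1,0}\phi$ extends to $M$. Hence $d\phi$, and so $\phi$, extends smoothly, and $\phi\in\cH$. Therefore $\int\phi_k\,\phi\,\omega_{\e_k}^m=0$. As $\|\phi_k\|$ is bounded, the sets $\{|z|\leq\tau\}$ contribute at most $C\tau^m$ to this integral once $\e_k\leq\tau$. In the limit we get $\int\phi^2\,\omega^m=0$, a contradiction.
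\end{proof}

\subsection{The inverse}
Consider the two weights
\[
\mu_\cA=\rho^2\,(\e/\rho)^m,\qquad\mu_\cB=\rho^{-2}\,(\e/\rho)^{2m-2}.
\]
Note that $\mu_\cA\leq\e^2$ and $\mu_\cB\geq\e^{2m-2}$. Let $\cA=C^{4,\alpha}(\tilde M)^G$ and $\cB=C^{0,\alpha}(\tilde M)^G$. The norm of a function in $\cA$ (resp.\ $\cB$) is the supremum, over all cells, of its H\"older norm on the rescaled cell divided by the value of $\mu_\cA$ (resp.\ $\mu_\cB$) at the scale of the cell.

\begin{prop}\label{inverse}
For small $\e$ and every $\theta\in\cB$, there is a unique pair $(\phi,f)\in\cA\times\cH$, with $\phi$ orthogonal to $\cH$, such that
\begin{equation}\label{lineq}
L_\e\phi+\e^{2m-2}f=\theta .
\end{equation}
It satisfies $\|\phi\|_\cA+|f|\leq C\e^{-\kappa/2}\|\theta\|_\cB$.
\end{prop}

\begin{proof}
The operator $L_\e\colon\cA\to\cB$ has index zero. So does the problem above, which adds $\dim\cH$ unknowns and as many constraints. It is therefore enough to prove the estimate, and we may assume $\|\theta\|_\cB\leq1$.

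Since $|\theta|\leq C\mu_\cB\leq C\e^m\rho^{-m-2}$, we have $\|\rho^{2-\gamma}\theta\|\leq C\e^{m-\gamma}$. Pairing \eqref{lineq} with $\phi$ gives $\|P_\e\phi\|^2=\int\theta\phi$, and Proposition~\ref{gap} yields
\begin{equation}\label{energy}
\|P_\e\phi\|+\|\rho^{\gamma-2}\phi\|\leq C\e^{m-\gamma}.
\end{equation}

Next, $P_\e f=O(\rho^{-1}(\e/\rho)^{2m-2}|f|)$. On $M_\e$ this follows from $P_\omega f=0$ and Lemma~\ref{approx}(a), and in the cores from $f-f(p_j)=O(\e|f|)$. Hence $\|P_\e f\|\leq C\e^{m-1}|f|$. We also have $\int|\theta|\leq C\e^{2m-2}|\log\e|$, and $|f|\leq C\|f\|$. Pairing \eqref{lineq} with $f$ gives
\[
\e^{2m-2}\|f\|^2\leq\int|\theta f|+\|P_\e\phi\|\,\|P_\e f\|\leq C\e^{2m-2}\big(|\log\e|+\e^{1-\gamma}\big)|f| .
\]
Thus $|f|\leq C|\log\e|$, and then $\|L_\e\phi\|_\cB\leq C|\log\e|$.

Finally, on a rescaled cell of scale $\rho$, the interior Schauder estimate bounds the $C^{4,\alpha}$ norm of $\phi$ by
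\[
C\big(\rho^4\mu_\cB\,\|L_\e\phi\|_\cB+\rho^{-m}\|\phi\|_U\big),
\]
where $U$ is a slight enlargement of the cell. We have $\rho^4\mu_\cB\leq\mu_\cA$ and $\rho^{-m}\leq\e^{-m-\gamma}\rho^{\gamma-2}\mu_\cA$. With \eqref{energy}, this gives $\|\phi\|_\cA\leq C(|\log\e|+\e^{-2\gamma})$.
\end{proof}

\section{Nonlinear perturbation}\label{nonlinear}

\begin{prop}\label{solve}
For small $\e$ there is $(\phi,f)\in\cA\times\cH$, with $\|\phi\|_\cA+|f|\leq\e^\kappa$, such that the \K\ form $\tilde\omega=\omega_\e+\ddb\phi$ is smooth and satisfies
\begin{equation}\label{eq}
\s(\tilde\omega)=k+Z_{k'}(u_\e+\phi),\qquad\text{where }\ k=\s+\e^{2m-2}(f-F)\in\cH .
\end{equation}
If $f-F\in\cH'$, then $\tilde\omega$ is extremal.
\end{prop}

\begin{proof}
By \eqref{pot}, the $(1,0)$-gradient of $\s+Z_\s u_\e$ for $\omega_\e$ is $Z_\s$. Using \eqref{lin} and the definition of $e_\e$, equation \eqref{eq} becomes $L_\e\phi+\e^{2m-2}f=\mathcal N(\phi,f)$, where
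\[
\mathcal N(\phi,f)=e_\e+Q_\e(\phi)+\tfrac12\ip{\nabla(e_\e-\e^{2m-2}F),\nabla\phi}-\e^{2m-2}Z_{f'-F'}(u_\e+\phi).
\]
We estimate the four terms in $\cB$, on the ball $\|\phi\|_\cA+|f|\leq\e^\kappa$.

The first has norm at most $C\e^{2\kappa}$, by Lemma~\ref{approx}(c).

For the second, the rescaled potential $\rho^{-2}\phi$ has $C^{4,\alpha}$ norm at most $C(\e/\rho)^m\|\phi\|_\cA$ on each cell. In particular $\tilde\omega$ is positive. As $\rho^{-2}(\e/\rho)^{2m}\leq\mu_\cB$, Taylor's formula gives
\[
\|Q_\e(\phi_1)-Q_\e(\phi_2)\|_\cB\leq C\big(\|\phi_1\|_\cA+\|\phi_2\|_\cA\big)\|\phi_1-\phi_2\|_\cA .
\]

The third is linear in $\phi$, with operator norm at most $C(\e^{2\kappa}+\e)$. This follows from Lemma~\ref{approx}(c), the bound $dF=O(1)$, and $\mu_\cA\leq\e^2\leq\rho^2$.

The fourth has norm and Lipschitz constant at most $C\e^2$, by Lemma~\ref{approx}(b) and $\mu_\cA\leq\e^2$.

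So $\mathcal N$ is bounded by $C\e^{2\kappa}$ on the ball, with Lipschitz constant at most $C\e^\kappa$. Composed with the inverse of Proposition~\ref{inverse}, it is a contraction of the ball for small $\e$. We take $(\phi,f)$ to be the fixed point.

Locally, \eqref{eq} says that $\Delta_{\tilde\omega}\log\det\tilde g$ is a function of the $1$-jet of $\phi$. Schauder theory gives $\log\det\tilde g\in C^{4,\alpha}$, then $\phi\in C^{6,\alpha}$, and by iteration $\phi$ is smooth. If $f-F\in\cH'$, then $k=k'$, and \eqref{pot} shows that $\nabla^{1,0}\s(\tilde\omega)$ is the holomorphic field $Z_k$.
\end{proof}

\section{Removing the obstruction}\label{end}

We now arrange that $f-F\in\cH'$, by moving $\omega$ with an automorphism. If $\cH''=\{0\}$ this is automatic, and one takes $h=0$ below.

Let $D$ be the closed unit ball of $\cH''$. For $h\in D$, let $\sigma_h$ be the time one flow of $\nabla h$. It is a biholomorphism commuting with $G$. So $\sigma_h^*\omega$ is a $G$-invariant extremal form in the class $[\omega]$, and its invariant kernel is $\sigma_h^*\cH$. For $f\in\cH'$ the field $J\nabla f$ lies in the Lie algebra of $G$, so $\sigma_h$ preserves it. Hence Lemma~\ref{equiv}(a) holds for $\sigma_h^*\omega$ and the subspace $\sigma_h^*\cH'$.

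We may therefore apply \S\S\ref{models}--\ref{nonlinear} to $\sigma_h^*\omega$, on the same manifold $\tilde M$. We keep the coordinates, cutoff functions, cells and norms. The only change is that near $p_j$ we form $\omega_0$, $\Gamma_0$ and $\psi_j$ with the hermitian norm defined by $\sigma_h^*\omega$ at $p_j$. The new Green function is the pull back by $\sigma_h$ of that of $\omega$ with poles at the points $\sigma_h(p_j)$.

All these data depend continuously on $h$ in the compact set $D$, so all constants are uniform in $h$. (In the proof of Proposition~\ref{gap}, let $h$ vary along the sequence and pass to a subsequence on which it converges.) Identify $\sigma_h^*\cH$ with $\cH$ by the isometry $\sigma_h^*$. For fixed $\e$, the linear problem of Proposition~\ref{inverse} and the map $\mathcal N$ then depend continuously on $h$, and so does the fixed point of the contraction. We obtain $F_h\in\cH$ and $f_{\e,h}\in\cH$, both continuous in $h$, with $|f_{\e,h}|\leq\e^\kappa$.

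\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi_\e(h)$ be the component of $F_h-f_{\e,h}$ in $\cH''$. By \eqref{F},
\begin{equation}\label{pairing}
\big|(\Phi_\e(h),h)_{L^2}-c_m\Lambda(h)\big|\leq\e^\kappa,\qquad\text{where }\ \Lambda(h)=\sum_ja_j\,h(\sigma_h(p_j)).
\end{equation}
A function increases along its own gradient flow, strictly unless one starts at a critical point. If $h\neq0$, then $h\notin\cH'$, so some $p_j$ is not critical. By Lemma~\ref{equiv}(b),
\[
\Lambda(h)>\sum_ja_j\,h(p_j)=0\qquad\text{for all }h\in D\setminus\{0\}.
\]
For small $\e$ it follows that $(\Phi_\e(h),h)_{L^2}>0$ on $\del D$. By Brouwer's theorem, $\Phi_\e$ has a zero $h_\e\in D$. The corresponding form $\tilde\omega$ is extremal by Proposition~\ref{solve}. It is $G$-invariant, hence $K$-invariant, and it lies in the class given by Lemma~\ref{approx}.

By \eqref{pairing} we have $\Lambda(h_\e)\to0$, so $h_\e\to0$. On compact subsets of $M^*$, therefore, $\sigma_{h_\e}^*\omega\to\omega$ and $u_\e\to0$ smoothly, while $\phi\to0$ in $C^{4,\alpha}$. The interior estimates for \eqref{eq} used above bound all derivatives of $\phi$ on such sets. Hence $\tilde\omega\to\omega$ smoothly there.
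\end{proof}

\begin{proof}[Proof of Proposition~\ref{noncst}]
The $(1,0)$-gradient of $\s(\tilde\omega)$ is $Z_k$, with $k=\s-\e^{2m-2}(F+o(1))$ in $\cH$. If $\s$ is not constant, neither is $k$ for small $\e$, so assume that it is. By \eqref{bal}, $\sum a_j\xi_\omega(p_j)$ is nonzero on some element of $\frh'$. The potential of this element lies in $\cH$, has mean zero, and is not orthogonal to $F$ by \eqref{F}. So $F$ is not constant, and neither is $k$.
\end{proof}

\section{Comments}

The proofs of Lemma~\ref{hardy} and Proposition~\ref{gap} use nothing about the Burns--Simanca metric except that it is \K\ and asymptotically euclidean. Its scalar flatness enters only in Lemma~\ref{approx}(c). The dimension enters them through Hardy's inequality with $b=1$ and $b=2-\gamma$ and through Hartogs' theorem, all of which hold for $m\geq2$. This is why surfaces need no separate argument.

The price is that Proposition~\ref{inverse} is not sharp: it loses a small power of $\e$ and uses different weights on the two sides. The error in Lemma~\ref{approx}(c) leaves room for this loss, even without normal coordinates. The same estimate then controls the obstruction $f$, so no further expansion is required. We have not tried to reach the finer results of \cite{ds}, which concern points where \eqref{bal} may fail.

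\end{document}
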